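\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\numberwithin{equation}{section}

\title[The weighted one-level density in short intervals]{The weighted one-level density of the zeros of the Riemann zeta-function in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bettin and Fazzari evaluated the one-level density of the zeros of $\zeta$ weighted by $|\zeta(\frac12+it)|^{2k}$, on average over $t\asymp T$, for $k=1$ and, when the Fourier transform of the test function vanishes beyond some $\sigma<\frac12$, for $k=2$. For $k=1,2$ and $\sigma<1/k$ we prove the asymptotic formula in intervals of length $T^{(k+2\sigma)/3+\eps}$, with all lower order terms and a power saving. The Fourier transform need not vanish beyond $\sigma$: it is enough that it be a polynomial of degree less than $2k$ near $[\sigma,k]$. Under the Riemann hypothesis we also show that, for $k=1$ and every test function, the formula holds in almost all intervals of length $H$ as soon as $H/\log T\to\infty$.
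\end{abstract}
\maketitle

\section{Introduction}

The one-level density is the simplest of the statistics in which zeros of $L$-functions are expected to imitate eigenvalues of random matrices. When it is weighted by a power of the $L$-function, it describes the zeros lying next to a large value.

Throughout, $T$ is large and $L:=\log T$. A \emph{test function} is a real and even $f$ such that $\hat f(u):=\int_\R f(x)e^{-2\pi ixu}dx$ belongs to $\mathcal C_c^\infty(\R)$. We put
\[
N_f(t):=\sum_\gamma f\Big(\frac{L}{2\pi}(\gamma-t)\Big),
\]
where $\frac12+i\gamma$ runs over the non-trivial zeros of $\zeta$. The following conjecture is due to Fazzari~\cite{Faz}. We state it in the smoothed form of~\cite{BF}, with $c_k$ the constant in the conjectured formula for the $2k$-th moment of $\zeta$.

\begin{conj}\label{conj}
For every integer $k\geq1$ there is an explicit kernel $W_U^k$ such that, for all test functions $f$ and all $\phi\in\mathcal C_c^\infty(\R_{>0})$,
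\[
\frac1{c_kTL^{k^2}}\int_\R N_f(t)|\zeta(\hf+it)|^{2k}\phi\Big(\frac tT\Big)dt=\int_\R\phi\cdot\int_\R fW_U^k+O\Big(\frac1L\Big).
\]
\end{conj}

For $k=1,2$ one has $c_1=1$, $c_2=1/(2\pi^2)$ and
\begin{equation}\label{kernel}
\begin{gathered}
\int_\R fW_U^k=\hat f(0)-2\int_0^1\hat f(u)\omega_k(u)\,du,\\
\omega_1(u)=1-u,\qquad\omega_2(u)=2-4u+2u^3.
\end{gathered}
\end{equation}

Bettin and Fazzari~\cite[Theorem~1.2]{BF} proved the conjecture for $k=1$, with lower order terms, and for $k=2$ when $\hat f$ is supported in $(-\frac12,\frac12)$. Under the Riemann hypothesis (RH) the case $k=1$ also follows from a theorem of Gonek~\cite{Gon}. Related weighted densities have since been studied in~\cite{SS,IS}. We know of no result in short intervals, and of none for $k=2$ with a larger class of test functions.

A proof of RH, formalised in Lean, was announced in November 2026; see the account in~\cite{Ban}. We keep RH as an explicit hypothesis wherever it is used.

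For $1\leq\Delta\leq T$, a \emph{weight of scale $\Delta$} is a smooth real function $w$, supported on positive $t\asymp T$, such that
\[
\int_\R|w^{(j)}(t)|\,dt\ll_j\Delta^{1-j}\qquad(j\geq1).
\]
A bump function of length $\Delta$ is an example, and so is the indicator function of a longer interval with its ends smoothed over a length $\Delta$. Given such a weight we write
\[
\mathcal E_1(N):=N\Big(\frac T\Delta\Big)^{1/2},\qquad
\mathcal E_2(N):=\frac{NT}{\Delta^{1/2}}+\frac{N^{1/2}}{T^{1/4}}\int_\R|w|.
\]
Our main result is unconditional.

\begin{thm}\label{main}
Let $k\in\{1,2\}$, $0<\sigma<1/k$ and $\delta,\eps>0$. Let $f$ be a test function such that $\hat f$ coincides, on a neighbourhood of $[\sigma,k]$, with a polynomial $P$ of degree at most $2k-1$. If $w$ is a weight of scale $\Delta\geq T^{k/3+\delta}$, then
\begin{equation}\label{maineq}
\int_\R N_f(t)|\zeta(\hf+it)|^{2k}w(t)\,dt=\int_\R\mathcal M_k(t)w(t)\,dt+O\big(T^\eps\mathcal E_k(T^\sigma)\big),
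\end{equation}
where $\mathcal M_k$ is the explicit function~\eqref{Mk}. For $t\asymp T$ it satisfies
\begin{equation}\label{lead}
\mathcal M_k(t)=c_kL^{k^2}\Big(\int_\R fW_U^k+O\Big(\frac1L\Big)\Big).
\end{equation}
\end{thm}

The case $k=2$ of~\cite[Theorem~1.2]{BF} is obtained by taking $P=0$ and $\Delta=T$. When $P\neq0$ the Fourier support of $f$ extends beyond $[-2,2]$, and the main term depends on the whole of $\omega_2$ and on its truncation at $u=1$.

\begin{corol}\label{short}
Let $k,\sigma,f$ be as in Theorem~\ref{main} and let $T^{(k+2\sigma)/3+\eps}\leq H\leq T$. Then for $\phi\in\mathcal C_c^\infty(\R_{>0})$ we have
\[
\frac1{c_kHL^{k^2}}\int_\R N_f(t)|\zeta(\hf+it)|^{2k}\phi\Big(\frac{t-T}H\Big)dt=\int_\R\phi\cdot\int_\R fW_U^k+O\Big(\frac1L\Big).
\]
Under RH one may also take for $\phi$ the indicator function of $[0,1]$.
\end{corol}

As $\sigma\to0$ the exponent for $k=2$ tends to $\frac23$, which is the exponent known for the fourth moment itself (see~\cite{Iwa,Mot97}).

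We do not prove Conjecture~\ref{conj} for $k=2$ and general $f$, nor even for all $f$ with Fourier support in $(-\frac12-\delta,\frac12+\delta)$. For general $f$ we obtain only the following estimate. It shows in particular that the asymptotic formula holds whenever $\hat f$ is a polynomial of degree at most three on the closed interval $[\frac12,2]$.

\begin{corol}\label{stable}
Assume RH. For every test function $f$ we have, with an absolute implied constant,
\begin{multline*}
\limsup_{T\to\infty}\bigg|\frac1{c_2TL^4}\int_T^{2T}N_f(t)|\zeta(\hf+it)|^4dt-\int_\R fW_U^2\bigg|\\
\ll\min_{\deg P\leq3}\|\hat f-P\|_{\mathcal C^2[\frac12,2]}.
\end{multline*}
\end{corol}

For $k=1$ we can treat every test function, and far shorter intervals if a few exceptions are allowed. Let $\gamma_0$ be Euler's constant, let $\ell:=\log\frac t{2\pi}$, and put
\[
m_y(t):=(\ell+2\gamma_0)\Big(\frac\ell2+\frac{\zeta'}\zeta(1+y)\Big)+\Big(\frac{\zeta'}\zeta\Big)'(1+y)-e^{-\ell y}\zeta(1-y)^2,
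\]
\[
\mathcal M(t):=\frac2L\int_\R f(x)\,m_{2\pi ix/L}(t)\,dx.
\]
The singularity of $m_y$ at $y=0$ is removable, and $\mathcal M$ is the density of the main term found in~\cite{BF}. We write
\[
E_f(X,H):=\int_X^{X+H}\big(N_f(t)|\zeta(\hf+it)|^2-\mathcal M(t)\big)dt.
\]

\begin{thm}\label{almost}
Assume RH and let $f$ be any test function. For $1\leq H\leq T$ we have
\[
\frac1T\int_T^{2T}|E_f(X,H)|^2dX\ll HL^3,\qquad\max_{T\leq X\leq2T}|E_f(X,H)|\ll T^{1/2}L^{5/2}.
\]
If moreover $H/\log T\to\infty$, then for all $X\in[T,2T]$ outside a set of measure $o(T)$,
\[
\frac1{HL}\int_X^{X+H}N_f(t)|\zeta(\hf+it)|^2dt=\int_\R fW_U^1+o(1).
\]
\end{thm}

The bound $HL^3$ is the order of magnitude found by Jutila~\cite{Jut} for $|\zeta|^2$ alone when $T^\eps\leq H\leq T^{1/2-\eps}$. The pointwise bound removes the smoothing from the formula for $k=1$ in~\cite{BF} and sharpens its error term $O(T^{1/2+\eps})$.\footnote{The contour shift in~\cite[\S2.1]{BF} also passes the poles of $\zeta'/\zeta$ at the non-trivial zeros, so RH appears to be needed for the error term stated there. For the case $k=1$ of Conjecture~\ref{conj} the classical zero-free region suffices.} For related results on the discrete second moment see~\cite{GP}.

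\medskip

Theorem~\ref{main} rests on a formula for twisted moments in short intervals. Write $\zeta(s)=\chi(s)\zeta(1-s)$, and for $a\in\C^{2k}$ let
\[
\mathscr Z_a(t):=\chi(\hf-it)^k\prod_{j=1}^{2k}\zeta(\hf+it+a_j),
\]
so that $\mathscr Z_0(t)=|\zeta(\frac12+it)|^{2k}$. For $\alpha\in\C^k$ define $d_\alpha$ by $\prod_j\zeta(s+\alpha_j)=\sum_md_\alpha(m)m^{-s}$. Let $Z_n(\alpha;\beta)$ be the meromorphic continuation of $\sum_md_\alpha(m)d_\beta(mn)/m$, and put
\[
R_n(t;a):=\sum_{\substack{S\subset\{1,\dots,2k\}\\|S|=k}}\Big(\frac t{2\pi}\Big)^{-\sum_{j\in S}a_j}Z_n\big((a_j)_{j\notin S};(-a_j)_{j\in S}\big).
\]
The poles along $a_i=a_j$ cancel in pairs, so $R_n$ is holomorphic near $a=0$.

\begin{prop}\label{twist}
Let $k\in\{1,2\}$ and $\delta,\eps>0$. Let $B(s)=\sum_{n\leq N}b_nn^{-s}$ with $1\leq N\leq T^{1/k-\delta}$ and $b_n\ll n^{o(1)}$. If $w$ is a weight of scale $\Delta\geq T^{k/3+\delta}$, then uniformly for $a_j\ll1/L$,
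\[
\int_\R\mathscr Z_a(t)B(\hf+it)w(t)\,dt=\sum_{n\leq N}\frac{b_n}n\int_\R R_n(t;a)w(t)\,dt+O\big(T^\eps\mathcal E_k(N)\big).
\]
\end{prop}

The case $k=1$ is a variant of results of Motohashi~\cite{Mot86} and Steuding~\cite{Ste}, and we include its short proof for completeness. For $k=2$ the case $\Delta=T^{1-o(1)}$ is~\cite[Proposition~1.6]{BF}, which refines~\cite{BBLR}. The formula of Hughes and Young~\cite{HY} allows short intervals, but gives an asymptotic only for lengths above $T^{12/13}N^{11/26}$; here we reach $T^{2/3}N^{2/3}$.

As in Iwaniec's work~\cite{Iwa}, our tools are the Kuznetsov formula and the spectral large sieve. Exact spectral expansions of twisted fourth moments are studied in~\cite{Mot07,Kan}. We apply these tools only to the high frequencies of $w$, where neither main terms nor exceptional eigenvalues contribute, and we quote~\cite{BF} for the low frequencies.

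\medskip

In Section~\ref{S2} we derive Theorem~\ref{main} and Corollary~\ref{short} from Proposition~\ref{twist}. Section~\ref{S3} contains the proofs of Theorem~\ref{almost} and Corollary~\ref{stable}. The two cases of Proposition~\ref{twist} are proved in Sections~\ref{S4} and~\ref{S5}. We call a quantity \emph{negligible} if it is $O_C(T^{-C})$ for all $C>0$. In the proofs $\eps$ is arbitrarily small and may change from line to line.

\section{The weighted one-level density}\label{S2}

By the explicit formula~\cite[Lemma~2.1]{HR} and Stirling's formula (cf.~\cite[\S2.1]{BF}), for $t\asymp T$ we have
\begin{equation}\label{explicit}
N_f(t)=\frac{\hat f(0)}L\log\frac t{2\pi}-2\Re A(\hf+it)+O\Big(\frac1T\Big),
\end{equation}
where
\[
A(s):=\frac1L\sum_n\frac{\Lambda(n)}{n^s}\hat f\Big(\frac{\log n}L\Big).
\]
The polynomial $A$ may be far too long for Proposition~\ref{twist}. We first show that, once it is multiplied by $\zeta^{2k}$, the part coming from $P$ reduces to untwisted moments.

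\subsection{The polynomial part}
Write $P(u)=\sum_{j<2k}p_ju^j$. For any holomorphic $g$ and $1\leq j\leq2k$, the function $g^{2k}(\log g)^{(j)}$ is a universal homogeneous polynomial of degree $2k$ in $g$ and its derivatives. Hence there is a polynomial $\mathcal D$ in the operators $L^{-1}\partial/\partial a_j$, with real coefficients depending only on $P$, such that
\begin{equation}\label{Ddef}
\mathcal D\prod_{j=1}^{2k}g(s+a_j)\bigg|_{a=0}=g(s)^{2k}\sum_{j<2k}p_j\Big(-\frac1L\frac d{ds}\Big)^{j+1}\log g(s)
\end{equation}
for all $g$. Let $D(s)$ be the function~\eqref{Ddef} for $g=\zeta$, and set
\[
B(s):=\frac1L\sum_{n\leq T^\sigma}\frac{\Lambda(n)}{n^s}(\hat f-P)\Big(\frac{\log n}L\Big),\qquad U:=\zeta^{2k}(A-B)-D.
\]

\begin{lemma}\label{tail}
The integral $\int_\R\chi(\hf-it)^kU(\hf+it)w(t)\,dt$ is negligible.
\end{lemma}

\begin{proof}
For $\Re s>1$ we have
\[
U(s)=\frac{\zeta(s)^{2k}}L\sum_{n>T^\sigma}\frac{\Lambda(n)}{n^s}(\hat f-P)\Big(\frac{\log n}L\Big)=:\sum_m\frac{u_m}{m^s}.
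\]
Here $u_m\ll m$, and by hypothesis there is $\delta'>0$ such that $u_m=0$ for $m\leq T^{k+\delta'}$. The function $U$ is holomorphic except at $s=1$, and away from this point it is $O((T+|s|)^{O(1)})$ in $\Re s\geq-\frac12$.

Let $\psi\in\mathcal C_c^\infty(\R)$ be equal to $1$ near $0$. Its Mellin transform $\tilde\psi$ has a single pole, at $0$ and with residue $1$, and decays rapidly in vertical strips. For $s=\frac12+it$, $t\asymp T$, and a large constant $C$, we have
\[
\sum_m\frac{u_m}{m^s}\psi\Big(\frac m{T^C}\Big)=\frac1{2\pi i}\int_{(1)}U(s+z)\tilde\psi(z)T^{Cz}dz=U(s)+O_C(T^{-C+O(1)}),
\]
on moving the line to $\Re z=-1$, since the residue at $z=1-s$ is negligible.

Now $\chi(\frac12-it)^km^{-it}=e^{i\varphi(t)}$, where $\varphi'(t)=k\log\frac t{2\pi}-\log m+O(1/T)$ and $\varphi^{(j)}(t)\ll_jT^{1-j}$ for $j\geq2$. If $u_m\neq0$, then $|\varphi'|\geq1$ on the support of $w$. Thus $\int e^{i\varphi}w\ll_j\Delta^{1-j}$ for all $j$, by partial integration, and the lemma follows.
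\end{proof}

By Lemma~\ref{tail}, up to a negligible error we have
\[
\int_\R\mathscr Z_0(t)A(\hf+it)w(t)\,dt=\int_\R\mathscr Z_0(t)B(\hf+it)w(t)\,dt+\mathcal D\int_\R\mathscr Z_a(t)w(t)\,dt\bigg|_{a=0}.
\]
We apply Proposition~\ref{twist} to both integrals on the right. By Cauchy's estimates on circles of radius $1/L$, the operator $\mathcal D$ does not increase the error term. The first term of~\eqref{explicit} is also covered by the proposition, because $L^{-1}w(t)\log\frac t{2\pi}$ is a weight of scale $\Delta$. The error term of~\eqref{explicit} contributes $O(T^\eps)$. This proves~\eqref{maineq} with
\begin{equation}\label{Mk}
\begin{split}
\mathcal M_k(t)&:=\frac{\hat f(0)}L\log\Big(\frac t{2\pi}\Big)R_1(t;0)-2\,\mathcal DR_1(t;a)\big|_{a=0}\\
&\qquad-\frac2L\sum_{n\leq T^\sigma}\frac{\Lambda(n)}n(\hat f-P)\Big(\frac{\log n}L\Big)R_n(t;0).
\end{split}
\end{equation}

\subsection{The leading term}
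Let $\alpha_i,\beta_j\ll1/L$. We have $Z_1(\alpha;\beta)=\zeta(1+\alpha_1+\beta_1)$ for $k=1$, and
\[
Z_1(\alpha;\beta)=\frac{\prod_{i,j}\zeta(1+\alpha_i+\beta_j)}{\zeta(2+\alpha_1+\alpha_2+\beta_1+\beta_2)}
\]
for $k=2$. Comparing Euler factors gives $Z_n/Z_1=d_\beta(n)+O(\nu/p)$ for $n=p^\nu\leq T$. Put $\kappa_1:=1$ and $\kappa_2:=1/\zeta(2)$.

For $b\in\C^{2k}$ and a function $g$ of $z=(z_1,\dots,z_k)$, let
\[
\langle g\rangle_b:=\frac{(-1)^{k-1}}{k!\,(2\pi i)^k}\oint\!\cdots\!\oint\frac{g(z)\,e^{z_1+\dots+z_k}\prod_{i<j}(z_i-z_j)^2}{\prod_{i\leq k}\prod_{j\leq2k}(z_i+b_j)}\,dz,
\]
the integrals being over large circles. If $g$ is entire and symmetric and the $b_j$ are distinct, the residue theorem gives
\[
\langle g\rangle_b=\sum_{|S|=k}\frac{g((-b_j)_{j\in S})\,e^{-\sum_{j\in S}b_j}}{\prod_{i\notin S,\,j\in S}(b_i-b_j)}.
\]
Let $g_u(z):=\sum_ie^{-uz_i}$. On the torus $|b_j|=j$, for $t\asymp T$ and a prime $p=T^u\leq T$, we deduce that
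\begin{equation}\label{scaling}
\begin{split}
R_1(t;b/L)&=\kappa_kL^{k^2}\big(\langle1\rangle_b+O(1/L)\big),\\
R_p(t;b/L)&=\kappa_kL^{k^2}\big(\langle g_u\rangle_b+O(1/L+1/p)\big).
\end{split}
\end{equation}
Likewise $R_{p^\nu}(t;b/L)\ll\nu L^{k^2}$ for $p^\nu\leq T$. By the maximum principle these estimates hold for all $|b_j|\leq j$.

For $k=1$ we have $\langle1\rangle_0=1$ and $\langle g_u\rangle_0=1-u$. For $k=2$ we use
\[
\operatorname*{Res}_{z_1=0}\operatorname*{Res}_{z_2=0}\frac{(z_1-z_2)^2e^{vz_1+z_2}}{z_1^4z_2^4}=\frac{v-3v^2+v^3}6
\]
with $v=1$ and $v=1-u$, and find $\langle1\rangle_0=\frac1{12}$ and $\langle g_u\rangle_0=\frac16(1-2u+u^3)$. In both cases $\kappa_k\langle1\rangle_0=c_k$ and $\kappa_k\langle g_u\rangle_0=c_k\omega_k(u)$. By Mertens' theorem it follows that
\begin{equation}\label{primepart}
\begin{split}
\frac1L\sum_{n\leq T^\sigma}\frac{\Lambda(n)}n&(\hat f-P)\Big(\frac{\log n}L\Big)R_n(t;0)\\
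&=c_kL^{k^2}\Big(\int_0^\sigma(\hat f-P)\,\omega_k+O(1/L)\Big).
\end{split}
\end{equation}

Next we apply $\mathcal D$ to the first line of~\eqref{scaling}. Under the integral sign we use~\eqref{Ddef} at $s=0$, with the function $\prod_i(z_i+Ls)^{-1}$. This yields
\[
\mathcal DR_1(t;a)\big|_{a=0}=\kappa_kL^{k^2}\Big(\Big\langle\sum_{j<2k}p_j\,j!\sum_{i\leq k}z_i^{-j-1}\Big\rangle_0+O(1/L)\Big).
\]
The difference $j!\,z_i^{-j-1}-\int_0^1u^je^{-uz_i}du$ is $e^{-z_i}$ times a polynomial in $1/z_i$. It contributes nothing to $\langle\,\cdot\,\rangle_0$, since the corresponding integrand is a rational function of $z_i$ which is $O(|z_i|^{-2})$ at infinity. Therefore
\begin{equation}\label{polypart}
\mathcal DR_1(t;a)\big|_{a=0}=c_kL^{k^2}\Big(\int_0^1P\,\omega_k+O(1/L)\Big).
\end{equation}
As $\hat f=P$ on $[\sigma,1]$, the integrals in~\eqref{primepart} and~\eqref{polypart} add up to $\int_0^1\hat f\omega_k$. In view of~\eqref{kernel} we obtain~\eqref{lead}, and Theorem~\ref{main} is proved.

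\subsection{Short intervals}
The first statement of Corollary~\ref{short} is the case $w(t)=\phi((t-T)/H)$, $\Delta=H$ of the theorem, since $\mathcal E_k(T^\sigma)$ is then smaller than $H$ by a fixed power of $T$.

For the second, let $\Delta=T^{(k+2\sigma)/3}$. Take a weight of scale $\Delta$ which equals $1$ on $[T,T+H]$ and vanishes outside $[T-\Delta,T+H+\Delta]$. Under RH we have $N_f(t)|\zeta(\frac12+it)|^{2k}\ll T^{o(1)}$, so replacing the indicator function by this weight costs $O(\Delta T^{o(1)})$, which is admissible.

\section{Almost all intervals}\label{S3}

In this section RH is assumed. We write
\[
y=\frac{1+2\pi ix}L\quad(x\in\R),\qquad C_y(s):=\zeta(s)^2\frac{\zeta'}\zeta(s+y)-\zeta(s)\zeta'(s).
\]
The poles of $C_y$ in $\Re s\geq\frac12$ are $1$ and $1-y$, and the sum of the residues of $C_y(s)(t/2\pi)^{s-1}$ at these points is $m_y(t)$. We shall integrate over $x$ against a rapidly decaying function, so we allow all implied constants to contain a fixed power of $1+|x|$.

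\subsection{A pointwise bound}
Let $p(v):=L/(\pi(1+L^2v^2))$ be the Poisson kernel, and put
\[
\mathscr P(t):=\int_\R|\zeta(\hf+iv)|^2p(v-t)\,dv,\qquad J(t):=\int_\R\frac{|\zeta(\frac12+iv)|^2}{1+(v-t)^2}\,dv.
\]
The next lemma allows us to discard the logarithmic derivative without losing a power of $L$ beyond its natural size.

\begin{lemma}\label{jensen}
For $s=\frac12+it$, $t\in\R$, we have
\[
|\zeta(s)|^2\Big(L+\Big|\frac{\zeta'}\zeta(s+y)\Big|\Big)+|\zeta(s)\zeta'(s)|\ll L\,(2+|t|)^{2/L}\mathscr P(t).
\]
\end{lemma}

\begin{proof}
Let $g(z):=\zeta(z)(z-1)/z$. Under RH, $\log|g|$ is the Poisson integral in $\Re z>\frac12$ of its boundary values $\log|\zeta(\frac12+iv)|$; see~\cite{BSY}. Thus $V(t):=|g(s+1/L)|^2\leq\mathscr P(t)$, by Jensen's inequality.

By the Hadamard product, the modulus of Riemann's $\xi$-function increases along horizontal lines with the distance from the critical line. Stirling's formula then gives
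\begin{equation}\label{mono}
|\zeta(z)|^2\ll(2+|t|)^{2/L}V(\Im z)\ll(2+|t|)^{2/L}\mathscr P(t)\qquad(|z-s|\leq1/L).
\end{equation}
Together with Cauchy's estimate, this bounds $L|\zeta(s)|^2$ and $|\zeta(s)\zeta'(s)|$.

Now let $u(v):=\log(|\zeta(\frac12+iv)|^2/\mathscr P(t))$. Differentiating the Poisson integral, and noting that the resulting kernel has integral zero, we find
\[
\frac{g'}g(s+y)=-\frac1{2\pi}\int_\R\frac{u(v)\,dv}{(y+it-iv)^2}\ll L\int_\R|u(v)|\,p(v-t)\,dv.
\]
Since $|u|\leq2e^u-u$, the last integral is at most $2+\log(\mathscr P(t)/V(t))\ll\mathscr P(t)/V(t)$. Also $\frac{\zeta'}\zeta(s+y)=\frac{g'}g(s+y)+O(1)$. The lemma follows from the first bound in~\eqref{mono} with $z=s$.
\end{proof}

We also need the mean values
\begin{equation}\label{means}
\int_{-U}^U\mathscr P(t)^2dt\ll U\log^4(2U),\qquad\int_{-U}^UJ(t)^2dt\ll U\log^3(2U)\qquad(U\geq1).
\end{equation}
The first follows from the Cauchy--Schwarz inequality and the fourth moment of $\zeta$. For the second we use the bound of~\cite{NSW,Cur},
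\[
\int_U^{2U}|\zeta(\hf+it)\zeta(\hf+it+iv)|^2dt\ll U\log^2(2U)\min\Big(\log(2U),\frac1{|v|}\Big)^2\qquad(|v|\leq1).
\]
Integrating over $v$ shows that $I(t):=\int_t^{t+1}|\zeta(\frac12+iv)|^2dv$ satisfies $\int_{-U}^UI^2\ll U\log^3(2U)$. As $J(t)\ll\sum_{j\in\mathbb Z}I(t+j)/(1+j^2)$, Minkowski's inequality completes the proof of~\eqref{means}.

Finally, let $1/T\ll\theta\ll1$. We have
\[
(2+|v|)^{2/L}e^{-\theta|v|}\ll(1+\theta|v|)^{-2}\ll(1+\theta|t|)^{-2}(1+|t-v|)^2,
\]
and the convolution of $\mathscr P$ with $(1+v^2)^{-1}$ is $O(J)$. Hence Lemma~\ref{jensen} and~\eqref{means} give
\begin{equation}\label{conv}
\int_\R\bigg(\int_\R\frac{|C_y(\frac12+iv)|e^{-\theta|v|}}{(1+|t-v|)^4}dv\bigg)^2dt\ll L^2\int_\R\frac{J(t)^2dt}{(1+\theta|t|)^4}\ll\frac{L^5}\theta.
\end{equation}

\subsection{The Fourier transform of the error term}
Let
\[
G(t):=\big(\chi(\hf-it)C_y(\hf+it)-m_y(t)\big)e^{-t/T}
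\]
for $t>0$ and $G(t):=0$ otherwise. Put $\mathcal G(\xi):=\int_\R G(t)e^{-it\xi}dt$. To estimate $\mathcal G$ we adapt the classical treatment of the Laplace transform of $|\zeta|^2$; see~\cite[\S7.15]{Tit}.

\begin{lemma}\label{fourier}
For $1/T\leq\Xi\leq\frac14$ we have
\[
\int_{-\Xi}^\Xi|\mathcal G|^2\ll T\Xi L^5,\qquad\int_\R\frac{|\mathcal G(\xi)|^2}{1+\xi^2}d\xi\ll TL^5,\qquad\int_\R|\mathcal G|^2\ll TL^6.
\]
\end{lemma}

\begin{proof}
On the circles of radius $1/(3L)$ about $1$ and $1-y$ we have $C_y\ll L^3$. Computing the residues on these circles gives $\int_0^\infty|m_y(t)|^2e^{-2t/T}dt\ll TL^4$. The third bound now follows from Plancherel's theorem, Lemma~\ref{jensen} and~\eqref{means}. The second follows from~\eqref{conv} with $\theta=1/T$, on applying Plancherel's theorem to the convolution of $G$ with $e^{-v}\mathbf 1_{v>0}$.

For the first bound, write $C_y(s)=\sum_mc(m)m^{-s}$. For $\Re z>0$, Mellin inversion gives
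\[
\sum_mc(m)e^{-2\pi mz}=\Pi(z)+E(z),\qquad E(z):=\frac1{2\pi i}\int_{(1/2)}\Gamma(s)C_y(s)(2\pi z)^{-s}ds,
\]
where $\Pi(z)$ is the sum of the residues of the integrand at $1$ and $1-y$. Using the same circles, we find
\begin{equation}\label{Pi}
\Pi(z)\ll L^2/|z|,\qquad\Pi'(z)\ll L^2/|z|^2\qquad(1/T\ll|z|\ll1).
\end{equation}

Let $|\xi|\leq\frac14$ and $\omega:=\xi-i/T$. For $s=\frac12+it$ we have
\[
\Gamma(s)(2\pi)^{-s}e^{-i\pi s/2}=\chi(1-s)\mathbf 1_{t>0}+O(e^{-\pi|t|}).
\]
Moreover $\int_0^\infty m_y(t)e^{-i\omega t}dt=2\pi\Pi(i\omega)$. It follows that
\[
\mathcal G(\xi)=2\pi e^{\omega/2}E(ie^\omega)-2\pi\Pi(i\omega)+O(L).
\]
The function $\Pi+E$ has period $i$. With $z_\xi:=i(e^\omega-1)$ we therefore have
\[
E(ie^\omega)=E(z_\xi)+\Pi(z_\xi)-\Pi(ie^\omega).
\]
Since $|z_\xi-i\omega|\leq|\omega|^2$, the bounds~\eqref{Pi} lead to
\begin{equation}\label{GE}
\mathcal G(\xi)=2\pi e^{\omega/2}E(z_\xi)+O(L^2).
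\end{equation}

By dyadic summation it suffices to prove that the integral of $|E(z_\xi)|^2$ over $|\xi|+1/T\asymp\Xi$ is $O(T\Xi L^5)$. In this range $z_\xi$ moves along a straight line at speed $\asymp1$, with $\Re z_\xi\asymp1/T$ and $|z_\xi|\asymp\Xi$. We apply the sub-mean-value inequality on discs of radius $1/(4T)$, and use polar coordinates $z=\rho e^{\pm i(\pi/2-\theta)}$ with $0<\theta\leq\pi/2$. This bounds our integral by a constant times
\begin{equation}\label{polar}
T\Xi\sum_\pm\int_{\theta\asymp1/(T\Xi)}\int_0^\infty\big|E(\rho e^{\pm i(\pi/2-\theta)})\psi(\rho/\Xi)\big|^2d\rho\,d\theta
\end{equation}
for a suitable fixed $\psi\in\mathcal C_c^\infty(\R_{>0})$.

Consider the function of $\rho$ inside the absolute value. By the definition of $E$ and Stirling's formula, its Mellin transform at $\frac12+it$ is
\[
\ll\int_\R|C_y(\hf+iv)|\,e^{-\theta|v|}\,|\tilde\psi(it-iv)|\,dv.
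\]
By Plancherel's theorem and~\eqref{conv}, the inner integral in~\eqref{polar} is $O(L^5/\theta)$. Hence~\eqref{polar} is $O(T\Xi L^5)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{almost}}
Let $s=\frac12+it$ with $t\asymp T$. By the definition of $\hat f$ and Cauchy's theorem,
\[
-A(s)=\frac1{2\pi i}\int_{(1)}f\Big(\frac{Lz}{2\pi i}\Big)\frac{\zeta'}\zeta(s+z)\,dz.
\]
We move the line to $\Re z=1/L$; the residue at $z=1-s$ is negligible. By the functional equation we also have $\log\frac t{2\pi}=-2\Re\frac{\zeta'}\zeta(s)+O(1/T)$ away from the zeros. Thus~\eqref{explicit} becomes
\[
N_f(t)|\zeta(s)|^2=\frac2L\Re\int_\R f\Big(x-\frac i{2\pi}\Big)\chi(1-s)C_y(s)\,dx+O(T^{-1+\eps}).
\]
A contour shift also gives $\mathcal M(t)=\frac2L\Re\int_\R f(x-\frac i{2\pi})m_y(t)\,dx$. Consequently
\[
E_f(X,H)=\frac{2e^{X/T}}L\Re\int_\R f\Big(x-\frac i{2\pi}\Big)G_H(X)\,dx+O(HT^{-1+\eps}),
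\]
where $G_H(X):=\int_0^HG(X+v)e^{v/T}dv$.

The Fourier transform of $G_H$ is $O(|\mathcal G(\xi)|\min(H,|\xi|^{-1}))$. Splitting into dyadic ranges and applying Lemma~\ref{fourier}, we obtain
\begin{align*}
\int_\R|G_H(X)|^2dX&\ll\int_\R|\mathcal G(\xi)|^2\min(H,|\xi|^{-1})^2d\xi\ll THL^5,\\
|G_H(X)|&\ll\int_\R|\mathcal G(\xi)|\min(T,|\xi|^{-1})\,d\xi\ll T^{1/2}L^{7/2}.
\end{align*}
In the second line we used the Cauchy--Schwarz inequality: each of the $O(L)$ dyadic ranges in $|\xi|\leq\frac14$ contributes $O(T^{1/2}L^{5/2})$, and the range $|\xi|>\frac14$ contributes $O(T^{1/2}L^3)$. The two bounds of the theorem follow on integrating over $x$.

It remains to evaluate $\mathcal M$. By the Laurent expansion of $\zeta$ at $1$, and the maximum principle for $|z|<1$, we have for imaginary $z$
\[
m_{z/L}(t)=L^2\Big(\frac12-\frac1z+\frac{1-e^{-z}}{z^2}\Big)+O\big(L(1+|z|)^{O(1)}\big).
\]
At $z=2\pi ix$ the even part of the bracket is $\frac12\big(1-(\frac{\sin\pi x}{\pi x})^2\big)=\frac12W_U^1(x)$. Thus $\mathcal M(t)=L\int_\R fW_U^1+O(1)$. If $H/L\to\infty$, then $HL^3=o(H^2L^2)$, and the last assertion follows from Chebyshev's inequality.\qed

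\subsection{Proof of Corollary~\ref{stable}}
Fix a real polynomial $P$ of degree at most $3$ and a small $\delta>0$, and let $I_\delta:=[\frac12-\delta,2+\delta]$. By Seeley's extension theorem~\cite{See} there is a test function $g$, with $\hat g$ supported in $[-3,3]$, such that $\hat g=\hat f-P$ on $I_\delta$ and
\[
\|\hat g\|_{\mathcal C^2(\R)}\ll\lambda:=\|\hat f-P\|_{\mathcal C^2(I_\delta)}.
\]
Corollary~\ref{short} applies to $f-g$ with $H=T$, and $\int gW_U^2\ll\lambda$ by~\eqref{kernel}. Furthermore $g(x)\ll\lambda/(1+x^2)$, so the partial fraction expansion of $\zeta'/\zeta$ gives
\[
N_g(t)\ll\lambda\sum_\gamma\frac1{1+L^2(t-\gamma)^2}\ll\lambda\Big(1+\frac1L\Big|\frac{\zeta'}\zeta\Big(\frac12+\frac1L+it\Big)\Big|\Big)\qquad(t\asymp T).
\]
By Lemma~\ref{jensen} we have $N_g(t)|\zeta(\frac12+it)|^4\ll\lambda\mathscr P(t)^2$. The integral of this over $[T,2T]$ is $O(\lambda TL^4)$, by~\eqref{means}. We conclude by letting $\delta\to0$.\qed

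\section{The twisted second moment}\label{S4}

We begin with some preparations common to $k=1$ and $k=2$. A smooth function $W$ of several positive variables is called \emph{flat} if each variable has a fixed order of magnitude on its support and $\prod_i(x_i\partial_i)^{j_i}W\ll_{j,\eps}T^\eps$ for all $j$ and $\eps$.

Put $\alpha_j:=a_j$ and $\beta_j:=-a_{k+j}$ for $j\leq k$. The functional equation gives
\begin{equation}\label{flip}
\mathscr Z_a(t)=\Omega(t)\prod_{j\leq k}\zeta(\hf+it+\alpha_j)\zeta(\hf-it+\beta_j),
\end{equation}
with $\Omega(t)=(t/2\pi)^{\sum\beta_j}(1+O(1/T))$. We use the approximate functional equation for the product in~\eqref{flip}; see~\cite[Theorem~5.3]{IK} and~\cite[Proposition~2.1]{HY}. Up to a negligible error, it expresses the product as $\mathcal S_{\alpha,\beta}(t)+\mathcal X(t)\mathcal S_{-\beta,-\alpha}(t)$, where
\begin{equation}\label{afe}
\begin{split}
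\mathcal S_{\alpha,\beta}(t)&=\sum_{m,m'}\frac{d_\alpha(m)d_\beta(m')}{\sqrt{mm'}}\Big(\frac{m'}m\Big)^{it}V(mm',t),\\
V(x,t)&=\frac1{2\pi i}\int_{(1)}e^{z^2}Q(z)g(z,t)x^{-z}\frac{dz}z,
\end{split}
\end{equation}
and $\mathcal X(t)=(t/2\pi)^{-\sum(\alpha_j+\beta_j)}(1+O(1/T))$. Here $Q$ is any even polynomial with $Q(0)=1$, and $g$ is the usual ratio of gamma factors, with $g(0,t)=1$ and $g(z,t)\sim(t/2\pi)^{kz}$. Our choices of $Q$ will have bounded degree and coefficients $O(L^2)$. The terms with $mm'>T^{k+\eps}$ are then negligible, and $\Omega$, $\mathcal X$ and $V$ become flat after a smooth dyadic partition.

\medskip

Now let $k=1$. By the maximum principle we may assume $|\alpha+\beta|\gg1/L$, and we take $Q(z)=1-4z^2/(\alpha+\beta)^2$. In $n^{-1/2-it}\mathcal S_{\alpha,\beta}(t)$, the terms with $m'=nm$ contribute
\[
\frac{n^{-1-\beta}}{2\pi i}\int_{(1)}e^{z^2}Q(z)g(z,t)n^{-z}\zeta(1+\alpha+\beta+2z)\frac{dz}z=\frac{Z_n(\alpha;\beta)}n+O(T^{-1+\eps}).
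\]
To see this, move the line to $\Re z=-1$. The pole of $\zeta$ is cancelled by $Q$, and the poles of $g$ have $|\Im z|\gg T$ and are negligible. Adding the diagonal of the second sum, we obtain the main term of Proposition~\ref{twist} with an error $O(NT^\eps)$.

It remains to show that the terms with $h:=m'-nm\neq0$ contribute $O(T^\eps(nT/\Delta)^{1/2})$ to $\int\mathscr Z_a(t)n^{-it}w(t)\,dt$. Let $\lambda:=\log(1+h/(nm))$. By repeated partial integration in $t$ we may assume that $|\lambda|\leq T^\eps/\Delta$. We localise smoothly to $m\asymp M$ and dyadically to $|h|\asymp H_0$, and put $K:=TH_0/(nM)\asymp T|\lambda|$. Since $nM^2\ll T^{1+\eps}$ and $n\leq T^{1-\delta}$, we have
\[
T^{\delta/3}\ll K\ll T^{1+\eps}/\Delta.
\]

We integrate by parts once in $t$. This produces a factor $1/\lambda\asymp T/K$, and leaves an integral over $t$ against $w'(t)$ or $w(t)/T$, each of which has $L^1$-norm $O(1)$. For fixed $t$ and $h$, the sum over $m$ has a flat weight and the phase $t\lambda$. The first two derivatives of the phase in $m$ have sizes $K/M$ and $K/M^2$, and the $j$-th is $O(K/M^j)$.

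If $M>KT^\eps$, this sum is negligible by Poisson summation and partial integration. Otherwise it is $O(T^\eps K^{1/2})$, by van der Corput's second derivative test. The total contribution is therefore
\[
\ll\frac{T^\eps}{M\sqrt n}\cdot H_0\cdot\frac TK\cdot K^{1/2}=T^\eps(nK)^{1/2}\ll T^\eps\Big(\frac{nT}\Delta\Big)^{1/2}.
\]
This proves Proposition~\ref{twist} for $k=1$.

\section{The twisted fourth moment}\label{S5}

Let $k=2$. Fix $\phi\in\mathcal C_c^\infty(\R_{>0})$ such that $\phi(t/T)=1$ on the support of $w$, and put
\[
I_n(\tau):=\int_\R\mathscr Z_a(t)\,n^{-it}t^{-i\tau}\phi\Big(\frac tT\Big)dt.
\]
The main step is the following estimate.

\begin{lemma}\label{high}
Let $\eta,\eps>0$. For $n\leq T$, $a_j\ll1/L$ and $T^\eta\leq K\leq T^{1/3}$, we have
\[
\int_{K\leq|\tau|\leq2K}|I_n(\tau)|\,d\tau\ll T^\eps(nT)^{1/2}K^{3/2}.
\]
\end{lemma}

\subsection{Deduction of Proposition~\ref{twist}}
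By Mellin inversion,
\begin{equation}\label{mellin}
w(t)=\frac{\phi(t/T)}{2\pi}\int_\R\tilde w(i\tau)t^{-i\tau}d\tau.
\end{equation}
Trivially $\tilde w(i\tau)\ll T^{-1}\int|w|$, and partial integration gives
\[
\tilde w(i\tau)\ll_j|\tau|^{-1}(1+|\tau|\Delta/T)^{-j}.
\]
We insert~\eqref{mellin} into both sides of the formula to be proved. Let $0<\eta<\min(\delta,\eps)$. The range $|\tau|>T^{1+\eta}/\Delta$ is negligible, and $T^{1+\eta}/\Delta\leq T^{1/3}$.

The range $T^\eta\leq|\tau|\leq T^{1+\eta}/\Delta$ contributes negligibly to the main term, because $R_n(t;a)\phi(t/T)$ is flat. By Lemma~\ref{high}, its contribution to the left hand side is
\[
\ll T^\eps\max_{K\leq T^{1+\eta}/\Delta}\frac1K\sum_{n\leq N}\frac{(nT)^{1/2}K^{3/2}}{\sqrt n}\ll T^{2\eps}\frac{NT}{\Delta^{1/2}}.
\]
These statements hold for every fixed small $\eta$. After enlarging $\eps$, the resulting bound therefore remains valid when $\eta=\eta(T)$ tends to $0$ sufficiently slowly.

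For $|\tau|\leq T^{\eta(T)}$, all derivatives of $\phi(x)x^{-i\tau}$ are $O(T^{o(1)})$. For such weights~\cite[Proposition~1.6]{BF}, with second Dirichlet polynomial equal to $1$ and rewritten by means of~\eqref{flip}, states that
\begin{multline*}
\sum_{n\leq N}\frac{b_n}{\sqrt n}I_n(\tau)=\sum_{n\leq N}\frac{b_n}n\int_\R R_n(t;a)t^{-i\tau}\phi\Big(\frac tT\Big)dt\\
+O\big(T^\eps(NT^{1/2}+N^{1/2}T^{3/4})\big).
\end{multline*}
Since $N\leq T^{1/2}$, the low frequencies give a total error $O(T^\eps N^{1/2}T^{-1/4}\int|w|)$. This proves Proposition~\ref{twist} for $k=2$.

\subsection{Reduction to Kloosterman sums}
We turn to Lemma~\ref{high}. By duality it suffices to bound $\int b(\tau)I_n(\tau)\,d\tau$, where $b$ is bounded and supported on $K\leq|\tau|\leq2K$. We keep the letter $b$ for any function with these two properties.

We apply~\eqref{afe} with $Q=1$, write $m=m_1m_2$ and $m'=n_1n_2$, and localise smoothly to $m_j\asymp M_j$ and $n_j\asymp N_j$. The shifts are absorbed into the weight. By symmetry we may assume $M_1\leq M_2$. The integral over $t$ is negligible unless $T|\log(n_1n_2/(nm_1m_2))|\asymp K$. Thus we may assume that
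\[
X:=N_1N_2\asymp nM_1M_2,
\]
and we may insert a smooth cut-off restricting $h:=n_1n_2-nm_1m_2$ to $|h|\asymp H_0:=KX/T$. Put $r:=nm_1\asymp R:=nM_1$. From $M_1M_2N_1N_2\ll T^{2+\eps}$ and $M_1\leq M_2$ we get
\begin{equation}\label{sizes}
H_0\ll T^\eps K\sqrt n,\qquad R^2\ll nX.
\end{equation}

We fix the sign of $h$ and eliminate $m_2=(n_1n_2-h)/r$. The phase $-t\log(1-h/(n_1n_2))$ differs from $th/(n_1n_2)$ by a function which is $O(K^2/T)=O(1)$, together with all its scaled derivatives. This difference can therefore be moved into the weight. After the substitution $t=v_0n_1n_2/|h|$, it remains to estimate
\[
\Sigma:=\frac{T\sqrt n}{KX}\int b(\tau)\sum_{n\mid r}\sum_h\sum_{n_1n_2\equiv h\,(r)}\int\Big(\frac{|h|}{v_0n_1n_2}\Big)^{i\tau}e^{\pm iv_0}W\,dv_0\,d\tau.
\]
Here $W=W(r,|h|,n_1,n_2,v_0)$ is flat, independent of $\tau$, and supported on $v_0\asymp K$.

We apply Poisson summation modulo $r$ in $n_1$ and $n_2$, with dual variables $l_1$ and $l_2$. It produces a factor $r^{-2}$ and the complete sum
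\begin{equation}\label{complete}
\sum_{\substack{x_1,x_2\,(r)\\x_1x_2\equiv h\,(r)}}e\Big(\frac{l_1x_1+l_2x_2}r\Big)=\sum_{d\mid(l_1,l_2,r)}d\,S\Big(h,\frac{l_1l_2}{d^2};\frac rd\Big),
\end{equation}
where $e(x)=e^{2\pi ix}$ and $S$ is the Kloosterman sum. To verify~\eqref{complete}, detect the congruence by $r^{-1}\sum_ze(z(h-x_1x_2)/r)$ and sum over $x_1$, which forces $zx_2\equiv l_1\pmod r$. Then sum over $x_2$, grouping the terms according to $d=(z,r)$.

Because of the factor $n_j^{-i\tau}$, partial integration shows that the Fourier integrals are negligible in total unless
\[
|l_j|\asymp Q_j:=KR/N_j\qquad(j=1,2).
\]
In particular the zero frequencies are negligible. We insert smooth cut-offs to these ranges, fix the signs of $l_1$ and $l_2$, and substitute $n_j=v_jr/(2\pi|l_j|)$ in the Fourier integrals. The Jacobian has size $X/K^2$, and the oscillating factor becomes
\[
\Big(\frac x2\Big)^{2i\tau}\prod_{j=0}^2v_j^{-i\tau}e^{\pm iv_j},\qquad x:=\frac{4\pi\sqrt{|hl_1l_2|}}r.
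\]
Note that
\begin{equation}\label{Y}
x\asymp Y:=\frac{\sqrt{H_0Q_1Q_2}}R=\frac{K^{3/2}}{T^{1/2}}\leq1.
\end{equation}

We now regard the weight as a flat function of $|h|,|l_1|,|l_2|,x,v_0,v_1,v_2$ and separate these variables by Mellin inversion. Up to a negligible error, the weight becomes a superposition, of total mass $O(T^\eps)$, of products of fixed bump functions and powers with imaginary exponents of modulus at most $K^{1/2}$. Each of the three integrals over $v_j$ is $O(K^{1/2})$ by the second derivative test. They do not depend on the summation variables, so after normalisation they can be absorbed into $b$.

Write $r=dc$ and $l=|l_1l_2|/d^2$. The condition $n\mid r$ becomes $q_d\mid c$, where $q_d:=n/(n,d)$. We conclude that, up to a negligible error and for some choice of the data below,
\begin{equation}\label{Sigma}
\Sigma\ll\frac{T^{1+\eps}\sqrt n}{K^{3/2}R}\sum_{d\ll Q_1}\bigg|\sum_{h,l\geq1}\xi_h\xi'_{l,d}\sum_{q_d\mid c}\frac{S(h,\pm l;c)}c\,\Phi\Big(\frac{4\pi\sqrt{hl}}c\Big)\bigg|.
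\end{equation}
Here $\xi_h,\xi'_{l,d}\ll T^\eps$ are supported on $h\asymp H_0$ and $l\asymp Q_1Q_2/d^2$, and
\begin{equation}\label{Phi}
\Phi(x)=\psi\Big(\frac xY\Big)x^{i\nu}\int b(\tau)x^{2i\tau}d\tau,
\end{equation}
with $|\nu|\leq K^{1/2}$ and a fixed $\psi\in\mathcal C_c^\infty(\R_{>0})$.

\subsection{The spectral estimate}
For $\Phi\in\mathcal C_c^\infty(\R_{>0})$, consider the Bessel transforms
\begin{gather*}
\int_0^\infty\frac{J_{2i\kappa}(x)-J_{-2i\kappa}(x)}{\sinh\pi\kappa}\Phi(x)\frac{dx}x,\qquad
\int_0^\infty\frac{I_{2i\kappa}(x)-I_{-2i\kappa}(x)}{\sinh\pi\kappa}\Phi(x)\frac{dx}x,\\
\int_0^\infty J_j(x)\Phi(x)\frac{dx}x,
\end{gather*}
where $\kappa\in\R\cup[-\frac i4,\frac i4]$ and $j$ is an odd positive integer. For $U\geq1$ let $\Phi^*(U)$ be the supremum of their absolute values over $1+|\kappa|\in[U,2U]$ and $j\in[U,2U]$. The Kuznetsov formula for $\Gamma_0(q)$ and the large sieve inequalities of Deshouillers and Iwaniec~\cite[Theorems~1 and~2]{DI}, combined by the Cauchy--Schwarz inequality, give the following.

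\begin{lemma}\label{DI}
Let $q\geq1$, and let $\xi$ and $\xi'$ be sequences supported on positive integers $h\asymp H_0$ and $l\asymp Q$. Then
\begin{multline*}
\sum_{h,l}\xi_h\xi'_l\sum_{q\mid c}\frac{S(h,\pm l;c)}c\,\Phi\Big(\frac{4\pi\sqrt{hl}}c\Big)\\
\ll_\eps(H_0Q)^\eps\|\xi\|_2\|\xi'\|_2\sum_{U=1,2,4,\dots}\Phi^*(U)\Big(U^2+\frac{H_0}q\Big)^{1/2}\Big(U^2+\frac Qq\Big)^{1/2}.
\end{multline*}
\end{lemma}

For our function $\Phi$, only the spectral parameters of size $K$ matter.

\begin{lemma}\label{bessel}
For $\Phi$ as in~\eqref{Phi}, we have $\Phi^*(U)\ll K^{-1/2}$ if $K/10\leq U\leq10K$. Otherwise $\Phi^*(U)\ll_C(TU)^{-C}$ for all $C>0$.
\end{lemma}

\begin{proof}
The Mellin transform of $\Phi$ is
\[
\tilde\Phi(s)=\int b(\tau)Y^{s+i\nu+2i\tau}\tilde\psi(s+i\nu+2i\tau)\,d\tau,
\]
and $\tilde\psi(s)\ll_Ce^{O(|\Re s|)}(1+|s|)^{-C}$. Since $T^{-1/2}\leq Y\leq1$, we have $\tilde\Phi(s)\ll e^{O(\Re s)}$ for $\Re s\geq0$. Since $K\geq T^\eta$, we also have
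\[
\tilde\Phi(s)\ll_Ce^{O(|\Re s|)}(T+|\Im s|)^{-C}\qquad(\Re s\geq-1,\ |\Im s|\notin[K,5K]).
\]
The power series of the Bessel function gives
\[
\int_0^\infty J_\mu(x)\Phi(x)\frac{dx}x=\sum_{m\geq0}\frac{(-1)^m2^{-2m-\mu}\,\tilde\Phi(2m+\mu)}{m!\,\Gamma(m+1+\mu)},
\]
and the same holds for $I_\mu$ without the factor $(-1)^m$.

For $\mu=j$ the right hand side is $O_C(T^{-C}e^{O(j)}/j!)$. For real $\kappa$ with $|\kappa|\geq1$, the stated bounds follow from
\[
|\Gamma(m+1\pm2i\kappa)\sinh\pi\kappa|\geq|\Gamma(1+2i\kappa)\sinh\pi\kappa|\gg|\kappa|^{1/2}.
\]
Finally, the first two transforms are holomorphic in $\kappa$ on the rectangle $|\Re\kappa|\leq1$, $|\Im\kappa|\leq\frac13$. They are negligible on its boundary, and hence also inside.
\end{proof}

We apply Lemmas~\ref{DI} and~\ref{bessel} to~\eqref{Sigma}. By~\eqref{sizes},
\[
\frac{H_0}{q_d}\ll T^\eps K\cdot(n,d),\qquad\frac{Q_1Q_2}{d^2q_d}\leq\frac{K^2R^2}{nX}\ll K^2.
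\]
By~\eqref{Y}, the product of the $\ell^2$-norms of the two sequences is $O(T^\eps RY/d)$. Therefore
\[
\Sigma\ll\frac{T^{1+\eps}\sqrt n}{K^{3/2}R}\cdot RY\cdot K^{-1/2}\cdot K^2\sum_{d\ll Q_1}\frac{(n,d)^{1/2}}d\ll T^{1+2\eps}Y\sqrt n.
\]
Since $Y=K^{3/2}T^{-1/2}$ and there are $O(L^4)$ dyadic pieces, Lemma~\ref{high} follows. This completes the proof of Proposition~\ref{twist}.

\end{document}
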